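\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\EC}{EC}
\DeclareMathOperator{\typ}{type}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Pud}{\mathsf{P}^{\wedge}}
\newcommand{\Pdu}{\mathsf{P}^{\vee}}
\newcommand{\Qud}{\mathsf{Q}^{\wedge}}
\newcommand{\Qdu}{\mathsf{Q}^{\vee}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mK}{\mathsf{K}}
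\newcommand{\mM}{\mathsf{M}}
\newcommand{\rulebox}[2]{\begin{center}\fbox{\parbox{0.86\textwidth}{\textbf{#1}%
\begin{enumerate}\setlength{\itemsep}{0pt}#2\end{enumerate}}}\end{center}}

\title{A Short Analysis of Expanderized Higher Order Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the expanderized walks of Alev and Rao (RANDOM 2024), a random walk on a graph $H$ decides which
coordinates are resampled. Their main theorem transfers Poincar\'e and log-Sobolev inequalities from
the usual higher order random walks to these walks, and gives entropy contraction, at a cost that
depends only on the spectrum of $H$. We give a short, self-contained proof with the same constants.
A stationary step of the expanderized up-down walk is a random facet, restricted to the two ends of
an independent random edge of $H$. Averaging the Poincar\'e inequality of $H$ over the facet
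therefore compares the Dirichlet forms of the two up-down walks. The operator norm estimate on which
the original proof rests is no longer needed, and follows as a corollary.

For the up-down walk, the argument also shows that one-sided expansion suffices and gives matching
upper bounds. As an application, we obtain the $O(n\log n)$ mixing bound for list colorings directly
from the known log-Sobolev inequality for the Glauber dynamics.
\end{abstract}

\section{Introduction}

\subsection{Higher Order Random Walks and Their Expanderized Versions}\label{ss:walks}

Fix finite sets $U_1,\dots,U_n$, a distribution $\pi$ with support
$\Omega\subseteq U_1\times\dots\times U_n$, and an integer $0\le\ell\le n$. Put
$V=\binom{[n]}{\ell}$. For $\omega\in\Omega$ and $S\in V$, the restriction
$\omega_S=\{(i,\omega_i):i\in S\}$ is called a \emph{face of type $S$}. The \emph{down-up walk}
$\Pdu$ on $\Omega$ picks a uniform $T\in V$ and redraws $\omega$ from $\pi$, keeping $\omega_T$
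fixed. For $\ell=n-1$ this is the Glauber dynamics.

Alev and Rao \cite{AR24} let the set $T$ move along a regular undirected graph $H$ on $V$. Loops and
parallel edges are allowed, and a \emph{random neighbor} is the end of one step of the simple random
walk. The state is now a pair $(\omega,S)\in\Omega\times V$.\footnote{This is the walk in the
introduction of \cite{AR24}, and the one their proofs analyze. The box in Section~3 of their arXiv
version makes $S'$ a neighbor of $S$, which we read as a misprint.}
\rulebox{One Step of the Expanderized Down-Up Walk $\Qdu_H$ from $(\omega,S)$}{
\item Let $T$ be a random neighbor of $S$.
\item Draw $\omega'\sim\pi$ given $\omega'_T=\omega_T$.
\item Let $S'$ be a random neighbor of $T$, and move to $(\omega',S')$.}
They also define a companion walk on faces.
\rulebox{One Step of the Expanderized Up-Down Walk $\Qud_H$ from a Face $\alpha$ of Type $S$}{
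\item Draw $\omega\sim\pi$ given $\omega_S=\alpha$.
\item Let $T$ be a random neighbor of $S$, and move to $\omega_T$.}
The usual \emph{up-down walk} $\Pud$ is the special case in which $H$ is the clique with self-loops,
so that $T$ is uniform.

\subsection{Motivation: Replacing a Clique by an Expander}

If $H$ has constant degree, choosing $T$ takes $O(1)$ random bits. The main theorem of \cite{AR24}
says that this saving costs little when $H$ is an expander. Below, $\lambda(H)$ is the two-sided
expansion of $H$, and $\Gap\ge\Gap^\star$ are the one- and two-sided spectral gaps. We write $\LS$
and $\EC$ for the log-Sobolev and entropy contraction constants, and $\pi_\ell$ for the stationary
distribution of $\Pud$. Section~\ref{sec:prelim} has the definitions.

\begin{theorem}[{Alev and Rao \cite[Section 3]{AR24}}]\label{thm:main}
For all $\pi$, $\ell$ and $H$ as above, with $\lambda=\lambda(H)$,
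\begin{enumerate}
\item[(a)] $\|\Qud_H-(1-\lambda)\Pud\|_{\mathrm{op},\pi_\ell}\le\lambda$;
\item[(b)] $\Gap^\star(\Qud_H)\ge(1-\lambda)\Gap(\Pud)$ and
$\Gap^\star(\Qdu_H)\ge(1-\lambda^2)\Gap(\Pdu)$;
\item[(c)] $\LS(\Qud_H)\ge(1-\lambda)\LS(\Pud)$;
\item[(d)] $\EC(\Qdu_H)$, $\EC(\Qud_{H^2})$ and $\EC(\mD)$ are all at least
$(1-\lambda^2)\LS(\Pud)$, where $\mD$ is the half-step $(\omega,S)\mapsto\omega_T$ of $\Qdu_H$.
\end{enumerate}
\end{theorem}

The only proof we know of is the original one. It verifies stationarity and reversibility from the
transition probabilities, and proves (a) by expanding both operators pointwise, applying Jensen's
inequality and regrouping. Part (b) is deduced from (a) with an eigenvector and the triangle
inequality. Part (c) is deduced by turning (a) into a comparison with a lazy version of $\Pud$.
Part (d) then uses a lemma of Miclo \cite{Mic97} and the data processing inequality, each with its
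own proof in an appendix.

\subsection{Our Results}

We prove Theorem~\ref{thm:main} without writing down the transition matrices of the walks. Draw
$\omega\sim\pi$ and, independently, a random edge $(S,T)$ of $H$. Then $(\omega_S,\omega_T)$ is a
stationary step of $\Qud_H$. Reversibility is the symmetry between $S$ and $T$. The Dirichlet form of
the walk is $\frac12\E(f(\omega_S)-f(\omega_T))^2$, and once $\omega$ is fixed this is a Dirichlet
form on $H$. So the following statement is the definition of expansion, averaged over $\omega$.

\begin{theorem}[Simplified Version of Theorem~\ref{thm:comp}]
$(1-\lambda(H))\,\Dir_{\Pud}\le\Dir_{\Qud_H}\le(1+\lambda(H))\,\Dir_{\Pud}$.
\end{theorem}

The spectral gap and the log-Sobolev constant are defined by the Dirichlet form, so they transfer at
once. Part (a) is a rearrangement of this comparison, and nothing else depends on it. For part (d), a
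single application of $\log x\ge1-1/x$ gives both Miclo's lemma and the data processing inequality.
The proof uses no outside results beyond elementary linear algebra and probability.

The comparison holds with $1-\lambda_2(H)$ on the left. Hence it gives Poincar\'e and log-Sobolev
inequalities for $\Qud_H$ even when $H$ is a bipartite expander, where the bounds in (b) and (c) are
zero.

Conditioning on $\omega$ also shortens the route to mixing times. Part (d) asks for $\LS(\Pud)$,
while the literature usually provides $\LS(\Pdu)$. For list colorings, \cite{AR24} bridges the two
with a theorem of Lee, Garland's method, and estimates on links. Lemma~\ref{lem:swap} does so in a few
lines for every $\pi$. We do not revisit the local-to-global results of \cite{AR24} or its
application to the Ising model.

\subsection{Related Work}

The walks, their factorization into half-steps, and the idea of restricting a function to the faces
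of one facet all come from \cite{AR24}. The lower half of our comparison, with constant
$1-\lambda(H)$, is implicit in their derivation of (c) from (a). Our contribution is to obtain the
comparison directly and to derive the theorem from it.

The construction is modeled on the derandomized square of Rozenman and Vadhan \cite{RV05}, and the
closest precedents for our argument concern that operation. Murtagh, Reingold, Sidford and Vadhan
\cite[Theorem 5.7]{MRSV17} compare the Laplacians of the derandomized square and the true square by
viewing them as sums of expanders and of cliques. Mendel and Naor \cite{MN14} analyze it through
Poincar\'e inequalities. Theorem~\ref{thm:comp} carries this idea over to weighted partite complexes.
Transferring functional inequalities by comparing Dirichlet forms is the method of Diaconis and
Saloff-Coste \cite{DS93,DS96}.

Lemma~\ref{lem:ent} is due to Miclo \cite[Proposition 6]{Mic97}, and the scalar inequality in our proof
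is his Lemma~5 in other variables. We only shorten the derivation. See \cite{CCGP24} for the relations
among the various notions of entropy contraction. For the systematic scan, which motivated
\cite{AR24}, Blanca and Rafid \cite{BR26} recently derived optimal mixing bounds for spin systems from
approximate tensorization of entropy.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Section~\ref{sec:app} contains the application and is not used in that proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random Walks and Functional Inequalities}

All state spaces are finite, all distributions have full support, and logarithms are natural. We write
$\langle f,g\rangle_\mu=\E_\mu fg$, with norm $\|\cdot\|_\mu$ and operator norm
$\|\cdot\|_{\mathrm{op},\mu}$. For $f\ge0$, let
$\Ent_\mu(f)=\E_\mu[f\log f]-(\E_\mu f)\log\E_\mu f$, where $0\log0=0$.

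Let $\mM$ be a walk that is reversible for $\mu$. Its \emph{Dirichlet form} is
\[
\Dir_\mM(f)=\|f\|_\mu^2-\langle f,\mM f\rangle_\mu
=\tfrac12\E_{x\sim\mu,\;y\sim\mM(x,\cdot)}\bigl(f(x)-f(y)\bigr)^2 .
\]
Its eigenvalues are $1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_{\min}$. Expanding $f$ in an
eigenbasis gives
\begin{equation}\label{eq:poincare}
(1-\lambda_2(\mM))\Var_\mu(f)\;\le\;\Dir_\mM(f)\;\le\;(1-\lambda_{\min}(\mM))\Var_\mu(f),
\end{equation}
and both constants are optimal. We set $\lambda(\mM)=\max\{\lambda_2,-\lambda_{\min}\}$,
$\Gap(\mM)=1-\lambda_2$ and $\Gap^\star(\mM)=1-\lambda(\mM)$. The constant $\LS(\mM)$ is the largest
$c$ such that $c\Ent_\mu(f^2)\le\Dir_\mM(f)$ for all $f\ge0$. For a stochastic matrix $\mK$ with
$\mu\mK=\nu$, the constant $\EC(\mK)$ is the largest $c$ such that
$\Ent_\mu(\mK f)\le(1-c)\Ent_\nu(f)$ for all $f\ge0$. On a one-point space we set
$\lambda_2=\lambda_{\min}=0$, and we set $\LS$ or $\EC$ to $1$ when its defining inequality is vacuous.

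\subsection{Pairs of Random Variables}

Let $(Y,Z)$ be a pair of random variables with marginals $\mu$ and $\nu$. The \emph{kernels} of the
pair are $\mK(y,z)=\Pr[Z=z\mid Y=y]$ and $\mK^*(z,y)=\Pr[Y=y\mid Z=z]$. The following is standard.

\begin{fact}\label{fac:pair}
The walks $\mK\mK^*$ and $\mK^*\mK$ are reversible and positive semidefinite, and they have the same
spectral gap. Moreover, $\Dir_{\mK^*\mK}(f)\le\E(f(Z)-g(Y))^2$ for all functions $f$ and $g$.
\end{fact}

\begin{proof}
The kernels are adjoint, as
$\langle g,\mK f\rangle_\mu=\E g(Y)f(Z)=\langle\mK^*g,f\rangle_\nu$. This gives the first sentence,
since the two products have the same nonzero eigenvalues with multiplicity. The mean square error is
least for the conditional expectation $g=\mK f$, where it equals
$\|f\|_\nu^2-\|\mK f\|_\mu^2=\Dir_{\mK^*\mK}(f)$.
\end{proof}

\subsection{Partite Complexes and Higher Order Random Walks}\label{ss:complex}

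In the language of \cite{AR24}, $\Omega$ is the set $X^{(n)}$ of facets of an $n$-partite simplicial
complex, and $X^{(\ell)}=\{\omega_S:\omega\in\Omega,\ S\in V\}$. A face $\alpha\in X^{(\ell)}$
determines its type, written $\typ(\alpha)$. Let $u$ be the uniform distribution on $V$, and let
$\pi_\ell$ be the law of $\omega_S$ for $(\omega,S)\sim\pi\otimes u$. If $\mK,\mK^*$ are the kernels
of $(\omega,\omega_S)$, then $\Pdu=\mK\mK^*$ and $\Pud=\mK^*\mK$. By Fact~\ref{fac:pair},
\begin{equation}\label{eq:usual}
\Gap(\Pdu)=\Gap(\Pud)\le1\qquad\text{and}\qquad\Dir_{\Pud}(f)\le\Var_{\pi_\ell}(f).
\end{equation}

The random walk matrix $\mA$ of $H$ is symmetric, and by eigenvalues of $H$ we mean those of $\mA$.
The graph $H^2$ has matrix $\mA^2$, so $\lambda_2(H^2)=\lambda(H)^2$. A \emph{random edge} of $H$ is a
pair $(S,T)$ in which $S\sim u$ and $T$ is a random neighbor of $S$. It has the same law as $(T,S)$.

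\section{Expanderized Random Walks}\label{sec:main}

Following \cite{AR24}, we split $\Qdu_H$ into two half-steps. The down step $\mD$ moves from
$(\omega,S)$ to $\omega_T$, where $T$ is a random neighbor of $S$. The up step $\mU$ moves from a face
$\alpha$ to $(\omega,T)$, where $\omega\sim\pi$ is conditioned on $\omega_{\typ(\alpha)}=\alpha$ and
$T$ is an independent random neighbor of $\typ(\alpha)$. The rules in Section~\ref{ss:walks} say that
\[
\Qdu_H=\mD\mU\qquad\text{and}\qquad\Qud_{H^2}=\mU\mD .
\]
All of these walks can be read off from one experiment.

\begin{proposition}\label{prop:edge}
Let $\omega\sim\pi$, and let $(S,T)$ be an independent random edge of $H$. Then
$(\omega_S,\omega_T)$ is a step of $\Qud_H$ started from $\pi_\ell$, and $\Qud_H$ is reversible for
$\pi_\ell$. The pair $((\omega,T),\omega_S)$ has marginals $\pi\otimes u$ and $\pi_\ell$, and its
kernels are $\mD$ and $\mU$.
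\end{proposition}

\begin{proof}
The event $\omega_S=\alpha$ says that $S=\typ(\alpha)$ and $\omega_{\typ(\alpha)}=\alpha$. The first
condition concerns only the edge and the second only the facet. So given this event, $(\omega,T)$ has
law $\mU(\alpha,\cdot)$ and $\omega_T$ has law $\Qud_H(\alpha,\cdot)$. Exchanging $S$ and $T$ does not
change the experiment. Hence $\Qud_H$ is reversible, and given $(\omega,T)$ the set $S$ is a random
neighbor of $T$, which is the rule for $\mD$.
\end{proof}

Theorem~\ref{thm:main} follows from two inequalities.

\begin{theorem}\label{thm:comp}
For every $f:X^{(\ell)}\to\mathbb{R}$,
\[
(1-\lambda_2(H))\,\Dir_{\Pud}(f)\;\le\;\Dir_{\Qud_H}(f)\;\le\;(1-\lambda_{\min}(H))\,\Dir_{\Pud}(f).
\]
\end{theorem}

\begin{lemma}[Miclo \cite{Mic97}]\label{lem:ent}
Let $\mK,\mK^*$ be the kernels of a pair $(Y,Z)$ with marginals $\mu,\nu$. For every $f\ge0$,
\[
\Ent_\nu(f^2)-\Ent_\mu(\mK f^2)\;\ge\;\Dir_{\mK^*\mK}(f)\;\ge\;0 .
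\]
\end{lemma}

\subsection{Comparing the Dirichlet Forms, Proof of Theorem~\ref{thm:comp}}

\begin{proof}
For $\omega\in\Omega$, define $f_\omega:V\to\mathbb{R}$ by $f_\omega(S)=f(\omega_S)$. By
Proposition~\ref{prop:edge},
\[
\Dir_{\Qud_H}(f)=\tfrac12\E\bigl(f(\omega_S)-f(\omega_T)\bigr)^2=\E_{\omega\sim\pi}\Dir_\mA(f_\omega).
\]
For the clique with self-loops, $S$ and $T$ are independent, and this identity reads
\begin{equation}\label{eq:clique}
\Dir_{\Pud}(f)=\E_{\omega\sim\pi}\Var_u(f_\omega).
\end{equation}
Now apply \eqref{eq:poincare} to $\mA$ and $f_\omega$, and average over $\omega$.
\end{proof}

\subsection{The Entropy Lost in a Half-Step, Proof of Lemma~\ref{lem:ent}}

\begin{proof}
Let $F=f(Z)$ and $R=\E[F^2\mid Y]^{1/2}$, so that $R^2=(\mK f^2)(Y)$. Conditioning on $Y$ shows that
$\E F^2=\E R^2$ and $\E[F^2\log R]=\E[R^2\log R]$. Using $\log x\ge1-1/x$ and then
Fact~\ref{fac:pair},
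\[
\Ent_\nu(f^2)-\Ent_\mu(\mK f^2)=2\E\Bigl[F^2\log\frac FR\Bigr]
\ge2\E[F^2-FR]=\E(F-R)^2\ge\Dir_{\mK^*\mK}(f).
\]
Here $F^2\log(F/R)$ is read as $0$ when $F=0$, and $F>0$ forces $R>0$.
\end{proof}

\subsection{The Four Bounds, Proof of Theorem~\ref{thm:main}}

\begin{proof}
(a) The operator $\Qud_H-(1-\lambda)\Pud$ is self-adjoint. For $\|f\|_{\pi_\ell}=1$ its quadratic form
is
\[
\lambda-\bigl[\Dir_{\Qud_H}(f)-(1-\lambda)\Dir_{\Pud}(f)\bigr].
\]
By Theorem~\ref{thm:comp} and \eqref{eq:usual}, the bracket lies between $0$ and
$2\lambda\,\Dir_{\Pud}(f)\le2\lambda$. So the form lies in $[-\lambda,\lambda]$.

\medskip\noindent
(b) and (c) Divide the inequalities of Theorem~\ref{thm:comp} by $\Var_{\pi_\ell}(f)$ or by
$\Ent_{\pi_\ell}(f^2)$, and take the infimum over $f$. For $C\in\{\Gap,\LS\}$ this gives
\begin{equation}\label{eq:sandwich}
(1-\lambda_2(H))\,C(\Pud)\;\le\;C(\Qud_H)\;\le\;(1-\lambda_{\min}(H))\,C(\Pud),
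\end{equation}
which contains (c). Theorem~\ref{thm:comp} and \eqref{eq:usual} also give
$\Dir_{\Qud_H}\le(1+\lambda)\Var_{\pi_\ell}$, that is, $1+\lambda_{\min}(\Qud_H)\ge1-\lambda$.
Together with \eqref{eq:sandwich} and $\Gap(\Pud)\le1$, this is the first half of (b). For the second
half, use Fact~\ref{fac:pair}, then \eqref{eq:sandwich} for $H^2$, then \eqref{eq:usual}:
\[
\Gap^\star(\mD\mU)=\Gap(\mU\mD)\ge(1-\lambda^2)\Gap(\Pud)=(1-\lambda^2)\Gap(\Pdu).
\]

\noindent
(d) Let $\kappa=(1-\lambda^2)\LS(\Pud)$. By Lemma~\ref{lem:ent} and \eqref{eq:sandwich} for $H^2$,
every $f\ge0$ satisfies
\[
\Ent_{\pi_\ell}(f^2)-\Ent_{\pi\otimes u}(\mD f^2)\ge\Dir_{\mU\mD}(f)\ge\kappa\Ent_{\pi_\ell}(f^2).
\]
Thus $\mD$ multiplies entropy by at most $1-\kappa$. By the same lemma for the reversed pair, $\mU$
does not increase entropy. So $\mD\mU$ and $\mU\mD$ also multiply entropy by at most $1-\kappa$.
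\end{proof}

\begin{remark}
Both constants in Theorem~\ref{thm:comp} are optimal for every $H$. If $\Omega$ has one element, then
$\Qud_H=\mA$ and the theorem reduces to \eqref{eq:poincare}.
\end{remark}

\section{Application: Mixing from a Log-Sobolev Inequality for the Down-Up Walk}\label{sec:app}

Let $N=\binom n\ell$ and $\pi_{\min}=\min_{\omega\in\Omega}\pi(\omega)$, and assume $\LS(\Pdu)>0$.

\begin{lemma}\label{lem:swap}
$\displaystyle\frac1{\LS(\Pud)}\le\frac2{\LS(\Pdu)}+2+\log N$.
\end{lemma}

\begin{corollary}\label{cor:mix}
Start $\Qdu_H$ or $\Qud_{H^2}$ from any state, and let $d_t$ be its total variation distance from
stationarity after $t$ steps. Then
\[
2d_t^2\le e^{-\gamma t}\log\frac N{\pi_{\min}},\qquad\text{where}\quad
\gamma=\frac{1-\lambda(H)^2}{2/\LS(\Pdu)+2+\log N}.
\]
\end{corollary}

For example, fix constants $\Delta\ge3$ and $q$. Let $\pi$ be uniform on the proper list colorings of
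an $n$-vertex graph of maximum degree $\Delta$, and let $\ell=n-1$. Liu \cite[Theorem 1.2]{Liu21}
(see also \cite{BCC22}) showed that there is an absolute constant $\varepsilon_0\approx10^{-5}$ such
that $\LS(\Pdu)=\Omega(1/n)$ whenever all list sizes lie between $(11/6-\varepsilon_0)\Delta$ and $q$.
Here $N=n$ and $\pi_{\min}\ge q^{-n}$. If $\lambda(H)$ is bounded away from $1$,
Corollary~\ref{cor:mix} gives $d_t\le\varepsilon$ after $O(n\log(n/\varepsilon))$ steps, which
recovers the mixing bound for colorings in \cite{AR24}.

\subsection{From Down-Up to Up-Down, Proofs of Lemma~\ref{lem:swap} and Corollary~\ref{cor:mix}}

We use the log-Sobolev inequality of the clique \cite[Appendix]{DS96}. It states that
$\Ent_u(g^2)\le c_N\Var_u(g)$, where $c_2=2$ and $c_N=\frac{N}{N-2}\log(N-1)$ for $N\ge3$. Since
$\log(N-1)\le N-2$, we may replace $c_N$ by $2+\log N$, and the case $N=1$ is trivial. The entropy
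splitting below is the usual first step of a decomposition argument, as in \cite{JSTV04}.

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Let $f\ge0$ be a function on $X^{(\ell)}$. Put $h(\omega)=\|f_\omega\|_u$ and
$m(\omega)=\E_uf_\omega$, so that $0\le m\le h$. By Fact~\ref{fac:pair} for the pair
$(\omega_S,\omega)$, and by \eqref{eq:clique},
\[
\Dir_{\Pdu}(h)\le\E\bigl(h(\omega)-f(\omega_S)\bigr)^2=2\E_\pi[h^2-hm]\le2\E_\pi[h^2-m^2]
=2\,\Dir_{\Pud}(f).
\]
Adding and subtracting $\E_\pi[h^2\log h^2]$, and using \eqref{eq:clique} again, we get
\[
\Ent_{\pi_\ell}(f^2)=\Ent_\pi(h^2)+\E_{\omega\sim\pi}\Ent_u(f_\omega^2)
\le\Bigl(\frac2{\LS(\Pdu)}+2+\log N\Bigr)\Dir_{\Pud}(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
Let $\mM$ be either walk, $\mu$ its stationary distribution, and $f$ the density of the starting point
with respect to $\mu$. Every state has mass at least $\pi_{\min}/N$, so
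$\Ent_\mu(f)\le\log(N/\pi_{\min})$. By reversibility, the density at time $t$ is $\mM^tf$.
Theorem~\ref{thm:main}(d) and Lemma~\ref{lem:swap} give $\EC(\mM)\ge\gamma$. By Pinsker's inequality,
$2d_t^2\le\Ent_\mu(\mM^tf)\le e^{-\gamma t}\Ent_\mu(f)$.
\end{proof}

\begin{thebibliography}{MRSV17}

\bibitem[AR24]{AR24}
V.~L. Alev and S.~Rao.
Expanderizing higher order random walks.
In \emph{APPROX/RANDOM 2024}, LIPIcs 317, Article 58. Section numbers refer to arXiv:2405.08927.

\bibitem[BCC$^+$22]{BCC22}
A.~Blanca, P.~Caputo, Z.~Chen, D.~Parisi, D.~\v{S}tefankovi\v{c}, and E.~Vigoda.
On mixing of Markov chains: Coupling, spectral independence, and entropy factorization.
In \emph{SODA 2022}.

\bibitem[BR26]{BR26}
A.~Blanca and M.~T. Rafid.
Optimal mixing of the systematic scan dynamics via approximate tensorization of entropy.
arXiv:2609.05750, 2026.

\bibitem[CCGP24]{CCGP24}
P.~Caputo, Z.~Chen, Y.~Gu, and Y.~Polyanskiy.
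Entropy contractions in Markov chains: Half-step, full-step and continuous-time.
arXiv:2409.07689, 2024.

\bibitem[DS93]{DS93}
P.~Diaconis and L.~Saloff-Coste.
Comparison theorems for reversible Markov chains.
\emph{Ann. Appl. Probab.}, 3:696--730, 1993.

\bibitem[DS96]{DS96}
P.~Diaconis and L.~Saloff-Coste.
Logarithmic Sobolev inequalities for finite Markov chains.
\emph{Ann. Appl. Probab.}, 6:695--750, 1996.

\bibitem[JSTV04]{JSTV04}
M.~Jerrum, J.-B. Son, P.~Tetali, and E.~Vigoda.
Elementary bounds on Poincar\'e and log-Sobolev constants for decomposable Markov chains.
\emph{Ann. Appl. Probab.}, 14:1741--1765, 2004.

\bibitem[Liu21]{Liu21}
K.~Liu.
From coupling to spectral independence and blackbox comparison with the down-up walk.
In \emph{APPROX/RANDOM 2021}. arXiv:2103.11609.

\bibitem[Mic97]{Mic97}
L.~Miclo.
Remarques sur l'hypercontractivit\'e et l'\'evolution de l'entropie pour des cha\^{\i}nes de Markov
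finies.
In \emph{S\'eminaire de Probabilit\'es XXXI}, pages 136--167. Springer, 1997.

\bibitem[MN14]{MN14}
M.~Mendel and A.~Naor.
Nonlinear spectral calculus and super-expanders.
\emph{Publ. Math. IH\'ES}, 119:1--95, 2014.

\bibitem[MRSV17]{MRSV17}
J.~Murtagh, O.~Reingold, A.~Sidford, and S.~Vadhan.
Derandomization beyond connectivity: Undirected Laplacian systems in nearly logarithmic space.
In \emph{FOCS 2017}. arXiv:1708.04634.

\bibitem[RV05]{RV05}
E.~Rozenman and S.~Vadhan.
Derandomized squaring of graphs.
In \emph{APPROX/RANDOM 2005}.

\end{thebibliography}

\end{document}
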